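\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Con}{{\rm C}}
\newcommand{\Cc}{{\rm C}_{\rm c}}
\newcommand{\Lipb}{{\rm Lip}_{\rm b}}
\newcommand{\eins}{\mathds{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\d}{{\rm d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
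\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title[Wasserstein contraction does not self-improve]{Wasserstein contraction of diffusion\\ semigroups does not self-improve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study diffusion semigroups that contract a Wasserstein distance exponentially fast, up to a multiplicative constant. If the constant equals one, this property is known to be independent of the order of the distance and to imply a logarithmic Sobolev inequality. We show that both conclusions fail for constants arbitrarily close to one. For every interval $I\subset[1,\infty)$ containing $1$, we construct a smooth Langevin diffusion in the plane whose semigroup contracts $\Wc_p$ for $p\in I$, and which, for $p\notin I$, is not Lipschitz continuous in $\Wc_p$ at any positive time. Thus, monotonicity is the only restriction on the set of exponents. We also obtain a complete Riemannian manifold whose heat semigroup satisfies the pointwise $L^q$-gradient estimate for all $q>1$, but not for $q=1$. Finally, we give a nonreversible elliptic diffusion that contracts $\Wc_p$ for all finite $p$, although its invariant measure satisfies no logarithmic Sobolev inequality. In the planar examples, the derivative of the drift grows as slowly as desired.
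\end{abstract}

\maketitle

\section{Introduction}

A standard way to quantify how a Markov process forgets its initial condition is \textit{Wasserstein contraction}. For a transition semigroup $(P_t)_{t\geq0}$ and an exponent $p\in[1,\infty]$, this is an estimate of the form
\begin{equation}\label{eq.intro1}
\Wc_p(\nu P_t,\nu'P_t)\leq Ce^{-\la t}\,\Wc_p(\nu,\nu')\quad\text{for all }t\geq0\text{ and all initial laws }\nu,\nu'.
\end{equation}
Such estimates control the convergence to equilibrium as well as the accumulation of modelling and discretisation errors. By a theorem of Kuwada \cite{Kuwada}, \eqref{eq.intro1} is equivalent to the \textit{gradient estimate}
\begin{equation}\label{eq.intro2}
|\nabla P_tf|\leq Ce^{-\la t}\big(P_t|\nabla f|^q\big)^{1/q},\quad\text{where }\tfrac1p+\tfrac1q=1.
\end{equation}
Both become stronger as $p$ increases. For diffusions, one distinguishes between the cases $C=1$ and $C>1$.

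For $C=1$, the exponent is irrelevant. Each of the estimates is equivalent to a lower curvature bound in the sense of Bakry and \'Emery \cite{BE}, and therefore improves itself to $p=\infty$, cf.\ Bakry \cite{Bakry}, von Renesse and Sturm \cite{vRS}, Savar\'e \cite{Savare}, and, for nonreversible diffusions, Monmarch\'e \cite{M20}. If $\la>0$, the invariant measure then satisfies a logarithmic Sobolev inequality.

Constants $C>1$ appear as soon as the curvature falls below $\la$ somewhere. On the Heisenberg group, Driver and Melcher \cite{DM} proved \eqref{eq.intro2} with $\la=0$ for $q>1$, see also Melcher \cite{Melcher} for other Lie groups. The endpoint $q=1$ required separate arguments, which were given by Li \cite{Li} and Bakry et al.\ \cite{BBBC}. Stefani \cite{Stefani} studies the case $q=2$ as a weak Bakry-\'Emery condition on metric measure spaces, and Coulhon et al.\ \cite{CJKS} characterise a variant of it under volume doubling and a Poincar\'e inequality. For diffusions whose drift is not globally dissipative, we refer to Eberle \cite{Eberle} for $p=1$, and to Wang \cite{Wang}, Cattiaux et al.\ \cite{CFG}, and Monmarch\'e \cite{M23,M26} for further criteria. Recently, Lu \cite{Lu} obtained \eqref{eq.intro1} for all $p\in[1,\infty]$ for Langevin diffusions with a semiconvex potential and a drift that is dissipative at large distances.

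In these works, stronger estimates are derived from additional structure. This leaves open whether \eqref{eq.intro1} improves itself for diffusions also when $C>1$. The question of what guarantees such an \textit{$L^p$-independence} goes back to Kuwada \cite[Remark 2.3]{Kuwada}. A second question concerns the invariant measure. Contraction in $\Wc_2$ yields a Poincar\'e inequality even without reversibility, cf.\ \cite{M23}. Monmarch\'e and Wang \cite{MW} upgrade this to a logarithmic Sobolev inequality by means of a separate hypercontractivity estimate, and one may ask whether contraction alone suffices.

We answer both questions in the negative, for smooth drifts in the plane and additive Brownian noise. The exponents for which \eqref{eq.intro1} holds with some $C$ and some $\la>0$ form an interval that is empty or contains $1$. Our main result is Theorem \ref{thm.main}, which shows that every such interval other than $\emptyset$ and $[1,\infty]$ also occurs, and does so for a reversible diffusion. Outside the interval, the Lipschitz constant of $P_t$ is infinite for every $t>0$. In particular,
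\begin{itemize}
\item contraction in $\Wc_1$ does not imply contraction in $\Wc_p$ for any $p>1$,
\item the weak Bakry-\'Emery condition, with $C$ arbitrarily close to $1$, does not imply \eqref{eq.intro2} for any $q<2$, whatever the constants,
\item the Driver-Melcher estimates for all $q>1$ do not imply Li's estimate for $q=1$.
\end{itemize}
Theorem \ref{thm.manifold} yields the same ranges of exponents in \eqref{eq.intro2} for heat semigroups on complete Riemannian manifolds of dimension three. Theorem \ref{thm.lsi} provides a nonreversible diffusion that satisfies \eqref{eq.intro1} for all finite $p$ and has an explicit invariant measure without a logarithmic Sobolev inequality. This cannot happen in the reversible case, see Section \ref{sec.reversible}. In both planar constructions, the derivative of the drift can be made to grow arbitrarily slowly. Hence, no growth condition that permits an unbounded derivative restores either implication.

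The first construction is a multiplicative cascade, in the spirit of Riesz products and of Kahane and Peyri\`ere \cite{KP}. On the line, we alternate short periods of Gaussian noise with small oscillating transport maps on finer and finer scales. The noise randomises the phase of the next oscillation, so that the derivative of the flow is close to a product of independent factors. We normalise these factors in $L^p$, and all higher moments grow geometrically. Later periods of noise are too short to erase earlier phases, so that this growth is visible in the law at the final time, and no choice of coupling can avoid it. A second coordinate, started far from the origin, serves as a clock and makes the system autonomous and reversible. The second construction uses the decomposition of a drift into a gradient and a transversal part, as in Freidlin and Wentzell \cite{FW}. We flatten the invariant density at remote points by perturbations that stretch typical trajectories very little. The resulting curvature defect lies in the Kato class, and its exponential moments are controlled by the lemma of Khasminskii \cite{Kh}. For this use of the Kato class, see, e.g., Braun and G\"uneysu \cite{BG}.

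Section \ref{sec.setup} fixes the setting and reduces contraction in $\Wc_p$, for $2<p<\infty$, to contraction in $\Wc_2$ and a short-time bound. The cascade is built in Section \ref{sec.cascade}, which leads up to Theorem \ref{thm.main}. Section \ref{sec.lsi} contains the nonreversible example. In Section \ref{sec.remarks}, we pass to Riemannian manifolds and discuss the role of reversibility.

\section{Setup and basic properties}\label{sec.setup}

Let $(B_t)_{t\geq0}$ be a $d$-dimensional Brownian motion and $B_t^*:=\sup_{s\leq t}|B_s|$. We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable, and $|\cdot|$ for the Euclidean norm and the related operator norm. The space of bounded Lipschitz continuous functions $\R^d\to\R$ is denoted by $\Lipb$. For a drift $b\colon\R^d\to\R^d$, we consider
\[
Z_t^z=z+\int_0^tb(Z_s^z)\,\d s+\sqrt2B_t\quad\text{for }t\geq0\text{ and }z\in\R^d,
\]
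with transition semigroup $P_tf(z):=\E[f(Z_t^z)]$ and generator $L:=\Delta+b\cdot\nabla$. If $b=-\nabla V$, we call $P=(P_t)_{t\geq0}$ the \textit{Langevin semigroup} of $V$.

\begin{assumption}\label{ass.drift}
The drift $b$ is smooth, and $|b(z)|+|Db(z)|\leq c(1+|z|)$ for some $c\geq0$ and all $z\in\R^d$.
\end{assumption}

Under this assumption, $z\mapsto Z_t^z$ is smooth, and its Jacobian $J_t^z$ solves $\partial_tJ_t^z=Db(Z_t^z)J_t^z$. By Gronwall's lemma, $J_t^z$ has moments of all orders, locally uniformly in $(t,z)$. Hence,
\begin{equation}\label{eq.derivative}
v\cdot\nabla P_tf(z)=\E\big[\nabla f(Z_t^z)\cdot J_t^zv\big]\quad\text{for }f\in\Lipb\cap\Con^1\text{ and }v\in\R^d.
\end{equation}
For $t>0$, parabolic regularity shows that the transition kernels $P_t(z,\cdot)$ have smooth densities, and that $P_tf$ is a smooth solution to $\partial_tP_tf=LP_tf$ for all $f\in\Lipb$.

\begin{definition}
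For $p\in[1,\infty]$ and $t\geq0$, let
\[
\kappa_p(t):=\sup_{z\neq z'}\frac{\Wc_p\big(P_t(z,\cdot),P_t(z',\cdot)\big)}{|z-z'|}\quad\text{and}\quad m_p(t):=\sup_{z\in\R^d}\sup_{|v|=1}\|J_t^zv\|_p,
\]
where $\Wc_p(\nu,\nu')$ is the infimum of $\|\xi-\xi'\|_p$ over all pairs of random variables with laws $\nu$ and $\nu'$. We say that $P$ is \textit{$p$-contractive} if there exist $C,\la>0$ with $\kappa_p(t)\leq Ce^{-\la t}$ for all $t\geq0$.
\end{definition}

The following facts are used repeatedly.

\begin{remark}\label{rem.basic}\
\begin{enumerate}
\item[a)] Let $t>0$, $K\in(0,\infty)$, and $\frac1p+\frac1q=1$. By Kuwada's duality \cite[Theorem 2.2]{Kuwada}, together with the reduction to Dirac measures in \cite[Section 3]{Kuwada}, the bound $\kappa_p(t)\leq K$ is equivalent to $\Wc_p(\nu P_t,\nu'P_t)\leq K\Wc_p(\nu,\nu')$ for all $\nu,\nu'$, and also to
\[
|\nabla P_tf|\leq K\big(P_t|\nabla f|^q\big)^{1/q}\quad\text{for all }f\in\Lipb.
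\]
For $q=\infty$, the right-hand side is understood as $K\sup|\nabla f|$.
\item[b)] Both $\kappa_p(t)$ and $m_p(t)$ are nondecreasing in $p$ and, by a) and the Markov property, submultiplicative in $t$. Using the same Brownian motion for all initial values on a line segment, Minkowski's inequality yields $\kappa_p(t)\leq m_p(t)$, see also \cite{M26}.
\item[c)] If $m_2(t)\leq(1+\ep)e^{-t}$ for $t\in[0,1]$, then, by b), $\kappa_2(t)\leq(1+\ep)e^{-(1-\ep)t}$ for all $t\geq0$.
\end{enumerate}
\end{remark}

In our examples, $m_p(t)$ need not decay when $p$ is large. In that case, we rely on the following proposition. Its proof combines the local and reverse Poincar\'e inequalities of the Bakry-\'Emery calculus with the usual truncation argument, cf.\ Bakry et al.\ \cite{BGL}. A related passage from functional inequalities for the transition kernels to decaying gradient estimates is used, for semiconvex potentials, in \cite{Lu}.

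\begin{proposition}\label{prop.largetime}
Let $p\in(2,\infty)$. If $P$ is $2$-contractive and $\sup_{t\leq1}\kappa_p(t)<\infty$, then $P$ is $p$-contractive.
\end{proposition}

\begin{proof}
Let $q\in(1,2)$ be the conjugate exponent of $p$, $f\in\Lipb$, and $\Var_tf:=P_t(f^2)-(P_tf)^2$. The constants in this proof do not depend on $f$, $t$, and $z$. By It\^o's formula,
\[
f(Z_t^z)-P_tf(z)=\sqrt2\int_0^t\nabla P_{t-s}f(Z_s^z)\cdot\d B_s.
\]
Since $\kappa_2$ is square integrable, Remark \ref{rem.basic} a) implies that
\begin{equation}\label{eq.poincare}
\Var_tf=2\int_0^tP_s|\nabla P_{t-s}f|^2\,\d s\leq CP_t|\nabla f|^2\quad\text{for all }t\geq0.
\end{equation}
For $r\in\{q,2\}$ and $0<s<t\leq2$, we have $|\nabla P_tf|^r\leq CP_s|\nabla P_{t-s}f|^r$. We average over $s$, and apply the inequalities of Jensen, Burkholder-Davis-Gundy, and Doob, to obtain
\begin{equation}\label{eq.reverse}
|\nabla P_tf(z)|^r\leq C\,\E\bigg[\bigg(\frac1t\int_0^t|\nabla P_{t-s}f(Z_s^z)|^2\,\d s\bigg)^{r/2}\bigg]\leq Ct^{-r/2}\,\E\big[|f(Z_t^z)-P_tf(z)|^r\big].
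\end{equation}
By \eqref{eq.poincare} and \eqref{eq.reverse} with $r=2$, there exists some $C_1$ with $\Var_t(P_1f)\leq C_1P_t\Var_1f$. Since $\Var_{t+1}f=\Var_t(P_1f)+P_t\Var_1f$, it follows that, with $\vartheta:=\frac{C_1}{1+C_1}<1$,
\begin{equation}\label{eq.variance}
\Var_t(P_1f)\leq\vartheta\Var_{t+1}f\quad\text{and}\quad\Var_{t+1}f\leq(1+C_1)P_t\Var_1f\quad\text{for all }t\geq0.
\end{equation}

Fix $z$, and write $\mu_t:=P_t(z,\cdot)$. We claim that
\begin{equation}\label{eq.Lq}
\|f-\mu_t(f)\|_{L^q(\mu_t)}\leq C\|\nabla f\|_{L^q(\mu_t)}\quad\text{for all }t\geq1.
\end{equation}
If $0\leq f\leq1$, then $|\nabla P_sf|\leq Cs^{-1/2}$ for $s\leq1$ by \eqref{eq.reverse}. The identity in \eqref{eq.poincare} thus gives
\[
\Var_1f\leq C\int_0^1(1-s)^{-(2-q)/2}P_s|\nabla P_{1-s}f|^q\,\d s\leq CP_1|\nabla f|^q,
\]
and \eqref{eq.variance} yields $\Var_tf\leq CP_t|\nabla f|^q$ for $t\geq1$. Now, let $f\in\Lipb$ have median $0$ under $\mu_t$, and let $S\colon\R\to[0,1]$ be smooth with $S=0$ on $(-\infty,1]$ and $S=1$ on $[2,\infty)$. For $k\in\Z$, the previous estimate for $S(2^{-k}f)$ shows that
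\[
\tfrac12\mu_t(f\geq2^{k+1})\leq\Var_t\big(S(2^{-k}f)\big)(z)\leq C2^{-kq}\int_{\{2^k<f<2^{k+1}\}}|\nabla f|^q\,\d\mu_t.
\]
Multiplying by $2^{kq}$, summing over $k$, and arguing in the same way for $-f$, we obtain \eqref{eq.Lq}.

Finally, let $t=s+k$ with $s\in[1,2)$ and $k\in\N_0$. The operator $f\mapsto P_kf-\mu_t(f)$ from $L^r(\mu_t)$ to $L^r(\mu_s)$ has norm at most $2$ for $r=1$ and, by \eqref{eq.variance}, at most $\vartheta^{k/2}$ for $r=2$. By the Riesz-Thorin theorem, its norm is at most $2\vartheta^{k/p}$ for $r=q$. Using \eqref{eq.reverse} at time $s$ and \eqref{eq.Lq}, we conclude that
\[
|\nabla P_tf(z)|\leq C\|P_kf-\mu_t(f)\|_{L^q(\mu_s)}\leq C\vartheta^{k/p}\|\nabla f\|_{L^q(\mu_t)}.
\]
The assertion follows from Remark \ref{rem.basic} a).
\end{proof}

For the rest of the paper, we fix an unbounded nondecreasing function $\omega\colon[0,\infty)\to[2,\infty)$, which prescribes the admissible growth of $Db$. Decreasing $\omega$ if necessary, we assume that $\omega(r)\leq2+r$ for all $r\geq0$.

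\section{Langevin semigroups with prescribed exponents}\label{sec.cascade}

We first work on the real line with a time-dependent drift. For $a\in\Cc^\infty(\R^2)$ and $r,y\in\R$, let $(Y_s)_{s\geq r}$ solve
\[
\d Y_s=\big(a(s,Y_s)-Y_s\big)\,\d s+\sqrt2\,\d B_{s-r},\quad Y_r=y,
\]
with a one-dimensional Brownian motion $B$. For $s\geq r$ and bounded continuous $g\colon\R\to\R$, we define
\begin{gather*}
D_{r,s}^y:=\exp\bigg(\int_r^s\partial_ya(u,Y_u)\,\d u\bigg),\\
P_{r,s}g(y):=\E[g(Y_s)],\quad\text{and}\quad Q_{r,s}g(y):=\E\big[g(Y_s)D_{r,s}^y\big].
\end{gather*}
By the Markov property, $P_{r,s}P_{s,t}=P_{r,t}$ and $Q_{r,s}Q_{s,t}=Q_{r,t}$. If $a$ vanishes on $[r,s]\times\R$, both operators equal $O_{s-r}$, where $(O_t)_{t\geq0}$ is the Ornstein-Uhlenbeck semigroup. Moreover,
\[
D_{r,s}^y\leq e^{[a]}\quad\text{with}\quad[a]:=\int_\R\sup_{y\in\R}|\partial_ya(s,y)|\,\d s.
\]
The following lemma describes one step of the cascade.

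\begin{lemma}\label{lem.step}
Let $1\leq p<\bar p<\infty$, $\bar q$ be the conjugate exponent of $\bar p$, and $c\in(0,\frac18]$. Then, there exists some $\Lambda>1$ with the following property. For all $g\in\Cc(\R)$ and $\ep\in(0,1)$, there exist $\tau\in(0,\ep)$, $a\in\Cc^\infty((0,\tau)\times\R)$, and $\tilde g\in\Cc(\R)$ such that
\begin{enumerate}
\item[a)] $[a]\leq5c$ and $\|D_{0,\tau}^y\|_p\leq1+\ep$ for all $y\in\R$,
\item[b)] $|Q_{0,\tau}\tilde g-\Lambda g|\leq\ep$ and $\big|P_{0,\tau}|\tilde g|^{\bar q}-|g|^{\bar q}\big|\leq\ep$ on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\langle\,\cdot\,\rangle$ for the average over $u\in[0,2\pi]$. By the intermediate value theorem, there exists some $\alpha\in[0,c]$ such that $F_0(u):=1-\alpha+c\cos u$ satisfies $\langle F_0^p\rangle=1$. Since $F_0$ is positive and not constant,
\[
\Lambda:=\langle F_0^{\bar p}\rangle^{1/\bar p}>1.
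\]
The function $w:=(F_0/\Lambda)^{\bar p-1}$ satisfies $\langle w^{\bar q}\rangle=1$ and $\langle wF_0\rangle=\Lambda$.

Given $g$ and $\ep$, choose $\chi,\zeta\in\Cc^\infty(\R)$ with $0\leq\chi\leq1$, $\chi=1$ on $\supp g$, $-\ep\leq\zeta'\leq1$, and $\zeta'=1$ on $\supp\chi$. For $\ell>0$, let
\[
\psi(y):=c\ell\chi(y)\sin(y/\ell)-\alpha\zeta(y)\quad\text{and}\quad\phi(y):=y+\psi(y).
\]
Uniformly in $y$, we have
\[
\phi'(y)=F(y,y/\ell)+O(\ell),\quad\text{where}\quad F(y,u):=1-\alpha\zeta'(y)+c\chi(y)\cos u.
\]
In particular, for small $\ell$, $|\psi'|\leq3c$ and $\phi$ is a diffeomorphism. On $\supp\chi$, the function $F(y,\cdot)$ is a convex combination of $1-\alpha$ and $F_0$. Elsewhere, $0<F\leq1+\alpha\ep$. Therefore, $\langle F(y,\cdot)^p\rangle^{1/p}\leq1+\frac\ep2$ for all $y\in\R$. We define $\tilde g\in\Cc(\R)$ by
\[
\tilde g\big(\phi(y)\big):=g(y)w(y/\ell).
\]

Fix $\sigma\in(0,\frac\ep2)$ such that $\Lambda|O_\sigma g-g|\leq\frac\ep2$ and $\big|O_\sigma|g|^{\bar q}-|g|^{\bar q}\big|\leq\frac\ep2$ on $\R$. Suppose that $G(y,u)$ is continuous, $2\pi$-periodic in $u$, and compactly supported in $y$. Then, $O_\sigma[G(\,\cdot\,,\cdot/\ell)]\to O_\sigma\langle G\rangle$ pointwise as $\ell\downarrow0$. The convergence is uniform on $\R$, since these functions are equicontinuous and vanish at infinity uniformly in $\ell$. We apply this to $F^p-1$, $gwF_0$, and $|g|^{\bar q}w^{\bar q}$, and fix $\ell$ so small that
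\begin{equation}\label{eq.step}
\begin{gathered}
\sup_\R O_\sigma\big[(\phi')^p\big]<(1+\ep)^p,\qquad\sup_\R\big|O_\sigma\big[(\tilde g\circ\phi)\phi'\big]-\Lambda g\big|<\ep,\\
\sup_\R\big|O_\sigma|\tilde g\circ\phi|^{\bar q}-|g|^{\bar q}\big|<\ep.
\end{gathered}
\end{equation}

It remains to realise the map $\phi$ by a drift. For $h\in(0,\frac\ep2)$, let $\tau:=\sigma+h$, and let $\la\colon\R\to[0,1]$ be smooth and nondecreasing with $\la(\sigma)=0$, $\la(\tau)=1$, and $\supp\la'\subset(\sigma,\tau)$. Define $a$ by
\[
a\big(s,y+\la(s)\psi(y)\big):=\la'(s)\psi(y).
\]
At the same point, $\partial_ya$ equals $\frac{\la'(s)\psi'(y)}{1+\la(s)\psi'(y)}$. Hence, $[a]\leq\frac{3c}{1-3c}\leq5c$. Similarly, $\int\sup_y|\partial_y^2a|\,\d s$ is bounded independently of $h$. For the process started in $y$ at time $\sigma$, Gronwall's lemma therefore gives
\[
\sup_{s\in[\sigma,\tau]}\big|Y_s-y-\la(s)\psi(y)\big|+\big|D_{\sigma,\tau}^y-\phi'(y)\big|\leq C\big(h(1+|y|)+B_h^*\big)
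\]
with $C$ independent of $h$ and $y$. For $y$ outside a sufficiently large compact set, the probability of reaching $\supp\tilde g$ or the spatial support of $a$ before time $\tau$ tends to $0$ as $h\downarrow0$, uniformly in $y$. Consequently, as $h\downarrow0$,
\[
\E\big[(D_{\sigma,\tau}^{\,\cdot})^p\big]\to(\phi')^p,\quad Q_{\sigma,\tau}\tilde g\to(\tilde g\circ\phi)\phi',\quad\text{and}\quad P_{\sigma,\tau}|\tilde g|^{\bar q}\to|\tilde g\circ\phi|^{\bar q}
\]
uniformly on $\R$. Since $a$ vanishes on $[0,\sigma]\times\R$, the assertion follows from \eqref{eq.step} for sufficiently small $h$.
\end{proof}

Since $\Lambda$ depends neither on $g$ nor on $\ep$, this step can be iterated.

\begin{lemma}\label{lem.cascade}
Let $p$, $\bar p$, and $\bar q$ be as in Lemma \ref{lem.step}, $\delta>0$, and $N\in\N$. Then, there exist $a\in\Cc^\infty((-\frac1N,0)\times\R)$ and $g\in\Cc(\R)$ such that
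\begin{enumerate}
\item[a)] $\|D_{r,s}^y\|_p\leq1+\delta$ for all $r\leq s$ and $y\in\R$,
\item[b)] $e^{-t}Q_{-t,0}g(0)\geq N+1$ and $P_{-t,0}|g|^{\bar q}(0)\leq2$ for all $t\in[\frac1N,N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c\in(0,\frac18]$ with $e^{10c}<1+\delta$, and let $\Lambda$ be as in Lemma \ref{lem.step}. Fix $g_0\in\Cc(\R)$ with $0\leq g_0\leq1=g_0(0)$ and $k\in\N$ with
\[
\Lambda^k\min_{t\in[0,N]}e^{-t}O_tg_0(0)\geq N+2.
\]
Let $0<\ep<\frac1{kN}$. For $i=1,\ldots,k$, we apply Lemma \ref{lem.step} to $g_{i-1}$ and $\ep$, and set $g_i:=\tilde g_{i-1}$. We shift the $k$ drifts in time, so that they act, in this order, on consecutive intervals with union $[-\tau,0]$, where $\tau<\frac1N$. Let $a$ be their sum and $g:=g_k$.

An interval $[r,s]$ meets at most two steps without containing them. Each of these contributes a factor of at most $e^{5c}$ to $D_{r,s}^y$. Conditioning successively at the beginning of the complete steps, we find that $\|D_{r,s}^y\|_p\leq e^{10c}(1+\ep)^k$. The operator $Q$ of a single step has norm at most $e^{5c}$ w.r.t.\ the supremum norm, so that telescoping gives
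\[
|Q_{-\tau,0}g-\Lambda^kg_0|\leq k\ep(\Lambda e^{5c})^k\quad\text{and}\quad P_{-\tau,0}|g|^{\bar q}\leq1+k\ep.
\]
For $t\geq\frac1N$, we have $Q_{-t,0}=O_{t-\tau}Q_{-\tau,0}$ and $P_{-t,0}=O_{t-\tau}P_{-\tau,0}$. Both assertions follow for sufficiently small $\ep$.
\end{proof}

Next, we embed a sequence of drifts $a_n\in\Cc^\infty((-1,0)\times\R)$, $n\in\N$, into one potential on the plane. Let
\[
U_n(u,y):=-\int_{-\infty}^ya_n(-\log u,v)\,\d v\quad\text{for }u\in(1,e),
\]
and $U_n(u,y):=0$ for $u\notin(1,e)$. Then, $U_n$ is smooth and bounded with bounded derivatives of all orders. For $R_1\geq1$ and $R_{n+1}>eR_n$, we define
\begin{equation}\label{eq.potential}
V(z):=\frac{|z|^2}2+\sum_{n\in\N}U_n\Big(\frac x{R_n},y\Big)\quad\text{for }z=(x,y)\in\R^2.
\end{equation}
The summands are supported in the disjoint strips $\{R_n<x<eR_n\}$. We write $Z_t^z=(X_t,Y_t)$ for the diffusion with drift $-\nabla V$, driven by $B=(B^1,B^2)$.

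We partition $\R$ into $S_1:=(-\infty,\frac{R_2}2)$ and $S_n:=[\frac{R_n}2,\frac{R_{n+1}}2)$ for $n\geq2$. For $x\in S_n$, we compare $Y$ with the solution to
\[
\d\bar Y_t=-\Big(\partial_yU_n\Big(\frac{e^{-t}x}{R_n},\bar Y_t\Big)+\bar Y_t\Big)\,\d t+\sqrt2\,\d B_t^2,\quad\bar Y_0=y,
\]
and set $\bar D_t:=\exp\big(-\int_0^t\partial_y^2U_n(e^{-s}x/R_n,\bar Y_s)\,\d s\big)$. If $x\leq0$, then $\bar D_t=1$. If $x>0$, then $\bar Y$ is the one-dimensional process with drift $a_n$, started at time $r:=\log(R_n/x)$, and $\bar D_t=D_{r,r+t}^y$.

\begin{lemma}\label{lem.clock}
Let $(T_n)_{n\in\N}$ and $(r_n)_{n\in\N}$ be nondecreasing sequences in $[1,\infty)$, and $\ep_n>0$ for $n\in\N$. Then, $(R_n)_{n\in\N}$ can be chosen such that, for all $z=(x,y)\in\R^2$,
\begin{equation}\label{eq.growth}
|\partial_xV(z)-x|\leq1,\qquad\max\Big\{\big|V(z)-\tfrac{|z|^2}2\big|,\,|\nabla V(z)-z|,\,|\nabla^2V(z)|\Big\}\leq\omega(x^+),
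\end{equation}
and, for all $n\in\N$, $z\in S_n\times\R$, and $t\in[0,T_n]$,
\begin{equation}\label{eq.clock}
\Big\|\min\big\{|Y_t-\bar Y_t|,1\big\}+\big|e^tJ_t^z-\diag(1,\bar D_t)\big|\Big\|_{r_n}\leq\ep_n.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\ep_{n+1}\leq\frac{\ep_n}2$. Let $(H_n)_{n\in\N}$ be a nondecreasing sequence with $1+|U_n|+|\nabla U_n|+|\nabla^2U_n|\leq H_n$ on $\R^2$. Whatever the choice of the $R_n$, we have $|\nabla^2V|\leq H_n$ on $\{x<R_{n+1}\}$. Each of the following requirements is a lower bound for $R_n$ in terms of the given sequences and $R_{n-1}$, so that they can be met inductively. First, we ask that
\begin{equation}\label{eq.Rn}
R_n\geq\max\{16,H_n\},\quad\omega(R_n)\geq H_n,\quad\text{and, for }n\geq2,\quad\tfrac12e^{-T_n}R_n-\sqrt{R_n}>eR_{n-1}.
\end{equation}
This implies \eqref{eq.growth}. By the variation of constants formula,
\begin{equation}\label{eq.X}
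|X_t-e^{-t}x|\leq1+3B_t^*\quad\text{for all }t\geq0.
\end{equation}
Let $x\in S_n$, $t\leq T_n$, and $N_n:=1+3B_{T_n}^*$. We denote the random variable in \eqref{eq.clock} by $\Gamma_t$.

On the event $\{N_n\leq\sqrt{R_n}\}$, \eqref{eq.Rn} and \eqref{eq.X} show that the process meets no strip other than the $n$-th one up to time $T_n$, and that $|X_t/R_n-e^{-t}x/R_n|\leq R_n^{-1/2}$. By Gronwall's lemma, $|Y_t-\bar Y_t|\leq C_nR_n^{-1/2}$, where $C_n$ denotes constants depending only on $U_n$ and $T_n$. The matrices $e^tJ_t^z$ and $\diag(1,\bar D_t)$ solve linear differential equations with coefficients
\[
-\begin{pmatrix}R_n^{-2}\partial_u^2U_n&R_n^{-1}\partial_u\partial_yU_n\\R_n^{-1}\partial_u\partial_yU_n&\partial_y^2U_n\end{pmatrix}\Big(\frac{X_t}{R_n},Y_t\Big)\quad\text{and}\quad-\begin{pmatrix}0&0\\0&\partial_y^2U_n\end{pmatrix}\Big(\frac{e^{-t}x}{R_n},\bar Y_t\Big),
\]
respectively. These are bounded by $H_n$ and differ by at most $C_nR_n^{-1/2}$. Hence, $\Gamma_t\leq C_nR_n^{-1/2}$ on this event, and we require this bound to be at most $\frac{\ep_n}2$.

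The complement is the union of the events $\{\sqrt{R_m}<N_n\leq\sqrt{R_{m+1}}\}$ for $m\geq n$. On the $m$-th of them, $X_s<\frac12R_{n+1}+\sqrt{R_{m+1}}\leq R_{m+1}$ for all $s\leq T_n$, and therefore $\Gamma_t\leq1+2e^{(H_m+1)T_m}$. Moreover, this event is contained in $\{N_m>\sqrt{R_m}\}$. Our last requirement is
\[
\big(1+2e^{(H_m+1)T_m}\big)\,\P\big(N_m>\sqrt{R_m}\big)^{1/r_m}\leq\frac{\ep_m}4\quad\text{for all }m\in\N.
\]
Since $r_n\leq r_m$, we obtain $\|\Gamma_t\|_{r_n}\leq\frac{\ep_n}2+\sum_{m\geq n}\frac{\ep_m}4\leq\ep_n$.
\end{proof}

We are now ready to prove the main result.

\begin{theorem}\label{thm.main}
Let $I\subset[1,\infty)$ be an interval with $1\in I$, and $\ep>0$. Then, there exists some $V\in\Con^\infty(\R^2)$ satisfying \eqref{eq.growth}, whose Langevin semigroup $P$ has the following properties:
\begin{enumerate}
\item[(i)] $P$ is $p$-contractive for all $p\in I$.
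\item[(ii)] $\kappa_p(t)=\infty$ for all $p\in[1,\infty]\setminus I$ and all $t>0$.
\item[(iii)] If $2\in I$, then $\kappa_2(t)\leq(1+\ep)e^{-(1-\ep)t}$ for all $t\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\ep\leq\frac1{10}$. Let $p_0:=\sup I$. If $p_0\in I$, we set $p_n:=p_0$ and $\bar p_n:=p_0+\frac1n$. Otherwise, we choose a strictly increasing sequence $(p_n)_{n\in\N}$ in $I$ with limit $p_0$, where $p_1=2$ if $2\in I$, and set $\bar p_n:=p_{n+1}$. Let $a_n$ and $g_n$ be given by Lemma \ref{lem.cascade} for $p_n$, $\bar p_n$, $\delta=\frac\ep2$, and $N=n$, and let $\bar q_n$ be the conjugate exponent of $\bar p_n$.

We apply Lemma \ref{lem.clock} with $r_n:=p_0$ if $p_0<\infty$, $r_n:=p_n$ if $p_0=\infty$, and a nondecreasing sequence $T_n\geq n$ with $e^{[a_n]}+1\leq e^{T_n/2}$. Since $g_n$ is bounded and uniformly continuous, and $\bar D_t\leq e^{[a_n]}$, we can take $\ep_n\leq\frac\ep2$ so small that \eqref{eq.clock} implies
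\begin{equation}\label{eq.compare}
\E\big|g_n(Y_t)e^t(J_t^z)_{22}-g_n(\bar Y_t)\bar D_t\big|\leq1\quad\text{and}\quad\E\big||g_n(Y_t)|^{\bar q_n}-|g_n(\bar Y_t)|^{\bar q_n}\big|\leq1.
\end{equation}
Let $V$ be given by \eqref{eq.potential}. By \eqref{eq.growth}, the drift $-\nabla V$ satisfies Assumption \ref{ass.drift}.

We start with (ii). Let $p\notin I$, $t>0$, and $n$ be so large that $\bar p_n\leq p$ and $t\in[\frac1n,n]$. By \eqref{eq.Rn}, the point $z_n:=(e^tR_n,0)$ lies in $S_n\times\R$, and it corresponds to the starting time $r=-t$. Let $f_n(x,y):=\int_0^yg_n(v)\,\d v$. Then, \eqref{eq.derivative}, \eqref{eq.compare}, and Lemma \ref{lem.cascade} b) yield
\begin{equation}\label{eq.lower}
\partial_yP_tf_n(z_n)\geq n\quad\text{and}\quad P_t|\nabla f_n|^{\bar q_n}(z_n)\leq3.
\end{equation}
By Remark \ref{rem.basic}, $\kappa_p(t)\geq\kappa_{\bar p_n}(t)\geq\frac n3$. Letting $n\to\infty$ proves (ii).

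For the upper bounds, let $z\in S_n\times\R$ and $|v|=1$. By Lemma \ref{lem.cascade} a) and Minkowski's inequality, $\|\diag(1,\bar D_t)v\|_{p_n}\leq\sqrt2(1+\frac\ep2)$. If $p_n\geq2$, we also have $\|\diag(1,\bar D_t)v\|_2\leq1+\frac\ep2$. In view of \eqref{eq.clock} and Remark \ref{rem.basic} c), the second estimate implies (iii). Since $\sqrt2(1+\frac\ep2)+\frac\ep2\leq e^{1/2}$, the first one implies that
\begin{equation}\label{eq.good}
\|J_t^zv\|_{p_n}\leq e^{1/2}e^{-t}\quad\text{for }t\in[0,1].
\end{equation}
Now, fix $p\in I$ and $n_0\in\N$ with $p_n\geq p$ for all $n\geq n_0$. For $n<n_0$, we have $x\leq R_{n_0}$, so that \eqref{eq.growth} and \eqref{eq.X} give $|J_t^z|\leq\exp(3+R_{n_0}+3B_1^*)$ for $t\leq1$. Together with \eqref{eq.good} and submultiplicativity, this shows that $m_p$ is bounded on bounded intervals. If $p_0=\infty$, then (i) follows from (iii) and Proposition \ref{prop.largetime}.

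If $p_0<\infty$, we set $T(z):=1$ for $n\geq n_0$ and $T(z):=T_n$ for $n<n_0$. In both cases,
\[
\|J_{T(z)}^zv\|_p\leq e^{-T(z)/2}.
\]
Indeed, this follows from \eqref{eq.good} in the first case, and from \eqref{eq.clock}, $r_n\geq p$, and the choice of $T_n$ in the second one. By the Markov property at time $T(z)$, the locally bounded function $\Phi(t):=e^{t/2}m_p(t)$ satisfies $\Phi(t)\leq\sup_{s\leq t-1}\Phi(s)$ for all $t\geq T_{n_0}$. Hence, $\Phi$ is bounded, and (i) follows from $\kappa_p\leq m_p$.
\end{proof}

\begin{remark}
Brownian motion is $p$-contractive for no $p$, and the Ornstein-Uhlenbeck semigroup is $p$-contractive for all $p\in[1,\infty]$. Thus, a subset of $[1,\infty]$ is the set of contractive exponents of a planar Langevin semigroup if and only if it contains $[1,p]$ whenever it contains $p$.
\end{remark}

\section{Contraction without a logarithmic Sobolev inequality}\label{sec.lsi}

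Recall that a probability measure $\mu$ on $\R^d$ satisfies a \textit{logarithmic Sobolev inequality} if there exists some $C\geq0$ such that
\[
\Ent_\mu(f^2):=\int f^2\log\frac{f^2}{\mu(f^2)}\,\d\mu\leq C\int|\nabla f|^2\,\d\mu\quad\text{for all }f\in\Cc^\infty(\R^d).
\]
For $v\in\R^2$, let $v^\perp:=(v_2,-v_1)$. Given smooth functions $V,g\colon\R^2\to\R$, we consider the drift
\begin{equation}\label{eq.drift}
b:=-\nabla V+g(\nabla V)^\perp-(\nabla g)^\perp.
\end{equation}
The field $e^{-V}(b+\nabla V)=-\big(\nabla(ge^{-V})\big)^\perp$ is divergence free, so that
\begin{equation}\label{eq.invariant}
\int(Lf)e^{-V}\,\d z=0\quad\text{for all }f\in\Cc^\infty(\R^2).
\end{equation}
The choice $V(z)=\frac{|z|^2}2$ and $g=1$ leads to $b_0(z):=-z+z^\perp$. At the point $\nu^+:=(-\frac12,\frac12)$, this potential has gradient $\nu^+$, and $b_0(\nu^+)=(1,0)$. We first modify this constant-coefficient picture, so that the gradient becomes small somewhere, while the flow is hardly stretched.

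\begin{lemma}\label{lem.flat}
For every $\delta>0$, there exist $W,g_0\in\Con^\infty(\R^2)$ such that
\begin{enumerate}
\item[a)] $W(\xi)=\nu^+\cdot\xi$ and $g_0(\xi)=1$ for $|\xi|\geq1$,
\item[b)] $|\nabla W|\leq\delta$ in a neighbourhood of $0$,
\item[c)] the field $\beta:=-\nabla W+g_0(\nabla W)^\perp$ is of the form $(1,\beta_2)$ with $|\beta_2|\leq\frac12$, and $\int_\R|\nabla\beta_2(\xi(s))|\,\d s\leq\delta$ for every integral curve $\xi(\cdot)$ of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H(v):=v_1+|v|^2$. If $\partial_2W>0$, then the choice $g_0:=(1+\partial_1W)/\partial_2W$ yields
\[
\beta=(1,\beta_2)\quad\text{with}\quad\beta_2=-\frac{H(\nabla W)}{\partial_2W}.
\]
The set $\{H=0\}$ is a circle through $0$ and $\nu^+$. We fix a smooth curve $\nu\colon\R\to\{H=0\}$ with $\nu_2>0$, which equals $\nu^+$ on $[0,\infty)$ and a constant vector of norm at most $\delta$ on $(-\infty,-1]$. Let
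\[
c:=\nabla H(\nu)=(1+2\nu_1,2\nu_2),\quad\gamma:=-\frac{\nu_1'c_2+\nu_2'c_1}{2c_2},\quad\text{and}\quad j(\xi):=\frac{\xi_1\xi_2^2}{|\xi|^2}.
\]
For $\eta>0$, we define $W(0):=0$ and
\[
W(\xi):=\nu(\sigma)\cdot\xi+\eta\gamma(\sigma)j(\xi),\quad\text{where}\quad\sigma:=\eta\log|\xi|.
\]
This function is linear for $|\xi|\leq e^{-1/\eta}$ and for $|\xi|\geq1$, and
\[
\nabla W=\nu+\eta E+\eta^2\gamma'j\frac\xi{|\xi|^2}\quad\text{with}\quad E(\sigma,\xi):=\frac{(\nu'\cdot\xi)\xi}{|\xi|^2}+\gamma\nabla j.
\]
Regarding $\sigma$ and $\xi$ as independent variables, the coefficients of $\eta$ and $\eta^2$ are smooth, homogeneous of degree $0$ in $\xi$, and vanish for $\sigma\notin[-1,0]$. For small $\eta$, we thus have $\partial_2W\geq\frac12\min\nu_2>0$, and a) and b) hold. Since $H(\nu)=0$, Taylor's formula gives
\[
\beta_2=\eta G(\sigma,\xi)+\eta^2\tilde G(\eta,\sigma,\xi)\quad\text{with}\quad G:=-\frac{c\cdot E}{\nu_2},
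\]
where $\tilde G$ is smooth up to $\eta=0$ and has the same homogeneity and support properties.

The gradient $\nabla_\xi G$ vanishes on the axis $\{\xi_2=0\}$. For $\partial_{\xi_1}G$, this is due to homogeneity. For $\partial_{\xi_2}G$, it follows from the choice of $\gamma$, since
\[
\partial_{\xi_2}(c\cdot E)\big|_{\xi_2=0}=\frac{\nu_1'c_2+\nu_2'c_1+2\gamma c_2}{\xi_1}=0.
\]
By homogeneity, $|\nabla_\xi G|\leq C|\xi_2|/|\xi|^2$. Using $|\nabla\sigma|=\eta/|\xi|$, we conclude that
\[
|\beta_2|\leq C\eta\quad\text{and}\quad|\nabla\beta_2(\xi)|\leq C\bigg(\frac{\eta|\xi_2|}{|\xi|^2}+\frac{\eta^2}{|\xi|}\bigg)\eins_{\{e^{-1/\eta}\leq|\xi|\leq1\}},
\]
with constants independent of $\eta$. Up to a time shift, an integral curve is of the form $\xi(s)=(s,y(s))$, where $|y(s)-y(0)|\leq C\eta|s|\leq\frac{|s|}2$ for small $\eta$. In particular, $|s|+|y(0)|\leq2|\xi(s)|$. Therefore,
\[
\int_\R|\nabla\beta_2(\xi(s))|\,\d s\leq C\eta\int_\R\frac{|y(0)|\,\d s}{(|s|+|y(0)|)^2}+C\eta^2\int_{-1}^1\frac{\d s}{\max\{|s|,e^{-1/\eta}\}}\leq C\eta,
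\]
and c) holds for sufficiently small $\eta$.
\end{proof}

We insert this local model far from the origin. For $M\geq20$ and $\rho\geq1$, we use the coordinates
\[
\xi:=\frac z\rho-M\nu^+\quad\text{and}\quad u:=\frac{|z|}\rho-M|\nu^+|,
\]
the disc $D:=\{|\xi|\leq1\}$, and the annulus $A:=\{|u|\leq4\}$. Since $|u|\leq|\xi|$, we have $D\subset A$, and $|z|\geq\rho$ on $A$. Let
\begin{equation}\label{eq.local}
V(z):=\frac{|z|^2}2+M\rho^2\big(W(\xi)-\nu^+\cdot\xi\big)\quad\text{and}\quad g(z):=g_0(\xi).
\end{equation}
Outside $D$, the drift \eqref{eq.drift} then equals $b_0$.

\begin{lemma}\label{lem.insert}
There exists a universal constant $C_0$ such that, for every $\delta>0$ and $W,g_0$ as in Lemma \ref{lem.flat}, one can choose $M\geq20$ and $C_\delta\geq0$ for which the following holds for all $\rho\geq1$. Let $V,g\in\Con^\infty(\R^2)$ be given by \eqref{eq.local} on $A$, and $b$ by \eqref{eq.drift}.
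\begin{enumerate}
\item[a)] On $D$, we have $V(z)\geq\frac{|z|^2}4$, $|b(z)|\leq6|z|$, and $|Db(z)|\leq C_\delta$.
\item[b)] If $b$ satisfies Assumption \ref{ass.drift}, then $k:=|Db-Db_0|\eins_D$ satisfies
\[
\sup_{z\in\R^2}\E\bigg[\int_0^1k(Z_s^z)\,\d s\bigg]\leq C_0\delta.
\]
\item[c)] If $\mathcal Z:=\int e^{-V}\,\d z\in[1,\infty)$ and $\mu:=\mathcal Z^{-1}e^{-V}\,\d z$, then there exists some nonzero $f\in\Cc^\infty(\R^2)$ with $\Ent_\mu(f^2)\geq\frac1{2\delta^2}\int|\nabla f|^2\,\d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, the constants in $O(\cdot)$ may depend on $\delta$, but not on $M$ and $\rho$. On $A$, we have $\nabla V=\rho(M\nabla W(\xi)+\xi)$, and hence
\[
b=\rho\big(M\beta(\xi)+r(\xi)\big)\quad\text{with}\quad r(\xi):=-\xi+g_0(\xi)\xi^\perp-\rho^{-2}(\nabla g_0(\xi))^\perp.
\]
For $|\xi|\leq8$, both $r$ and $Dr$ are $O(1)$. On $D$, we have $|z|^2=\rho^2(\frac{M^2}2+O(M))$, $V=\rho^2(\frac{M^2}4+O(M))$, and $Db=MD\beta+Dr$. For large $M$, this implies a). It also shows that $k\leq M|\nabla\beta_2|+O(1)$.

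For b), we construct a bounded Lyapunov function. Choose $m\in\Cc^\infty(\{|\xi|<2\})$ with $|\nabla\beta_2|\leq m\leq|\nabla\beta_2|+\frac\delta4$. Let $\psi(\xi)$ be the integral of $m$ along the forward integral curve of $\beta$ starting in $\xi$. Such a curve spends at most $4$ units of time in $\{|\xi|<2\}$, and it is horizontal outside the unit disc. Hence, $\psi$ is smooth with
\[
0\leq\psi\leq2\delta,\quad\beta\cdot\nabla\psi=-m,\quad\text{and}\quad\supp\psi\subset\{\xi_1\leq2,\ |\xi_2|\leq2\}.
\]
Independently of all parameters, we fix $\chi\in\Cc^\infty((-3,3))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-2,2]$, and a smooth nondecreasing function $\theta$ with $\supp\theta'\subset(-4,4)$ and $\theta'\geq1+2|\chi'|$ on $[-3,3]$. Let
\[
\phi:=\chi(u)\psi(\xi)+\delta\theta(u)\quad\text{and}\quad K:=\{|\xi|\leq8,\ |u|\leq3\}\supset D.
\]
Since $u\geq\xi\cdot\nu^+/|\nu^+|=(\xi_2-\xi_1)/\sqrt2$, the function $\chi(u)\psi(\xi)$ is supported in the interior of $K$.

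On $K$, we have $L=\rho^{-2}\Delta_\xi+(M\beta+r)\cdot\nabla_\xi$, and the first two $\xi$-derivatives of $\phi$ are $O(1)$. Moreover, $\nabla_\xi u\to(-1,1)/\sqrt2$ uniformly as $M\to\infty$, so that $\beta\cdot\nabla_\xi u\leq-\frac14$ for large $M$. Since $\chi(u)m=m$ and $\chi'(u)\psi+\delta\theta'(u)\geq\delta$, it follows that, for large $M$,
\[
L\phi=M\Big(-m+\big(\chi'(u)\psi+\delta\theta'(u)\big)\beta\cdot\nabla_\xi u\Big)+O(1)\leq-Mm-\frac{M\delta}4+O(1)\leq-k.
\]
On $A\setminus K$, we have $k=0$, $b=b_0$, and $|z|\geq1$, so that
\[
L\phi=\frac\delta{\rho^2}\theta''(u)+\frac\delta\rho\Big(\frac1{|z|}-|z|\Big)\theta'(u)\leq\delta\sup|\theta''|.
\]
Outside $A$, the function $\phi$ is locally constant. Altogether, $k\leq\delta\sup|\theta''|-L\phi$ on $\R^2$. It\^o's formula now yields b) with $C_0:=2+\sup\theta-\inf\theta+\sup|\theta''|$.

For c), fix $\zeta\in\Cc^\infty(\R^2)$ with $\int\zeta^2\,\d\xi=1$ and support in $\{|\xi|<1,\ |\nabla W|\leq\delta\}$. The function $f(z):=\sqrt{\mathcal Z}\,\rho^{-1}e^{V(z)/2}\zeta(\xi)$ satisfies $\mu(f^2)=1$ and
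\begin{align*}
\int|\nabla f|^2\,\d\mu&=\int\big|\rho^{-1}\nabla\zeta+\tfrac12\zeta\nabla V\big|^2\,\d\xi\leq\rho^2\Big(\frac{\delta M}2+O(1)\Big)^2,\\
\Ent_\mu(f^2)&=\int\zeta^2\big(V+\log\mathcal Z-2\log\rho+\log\zeta^2\big)\,\d\xi\geq\rho^2\Big(\frac{M^2}4-O(M)\Big),
\end{align*}
where we used $\log\mathcal Z\geq0$ and $2\log\rho\leq\rho^2$. This proves c) for large $M$.
\end{proof}

\begin{theorem}\label{thm.lsi}
For every $\ep>0$, there exists a drift $b\colon\R^2\to\R^2$ satisfying Assumption \ref{ass.drift} and $|Db(z)|\leq\omega(|z|)$ for all $z\in\R^2$, whose semigroup $P$ has the following properties:
\begin{enumerate}
\item[(i)] $P$ is $p$-contractive for all $p\in[1,\infty)$, and $\kappa_2(t)\leq(1+\ep)e^{-(1-\ep)t}$ for all $t\geq0$.
\item[(ii)] The unique invariant probability measure of $P$ does not satisfy a logarithmic Sobolev inequality.
\end{enumerate}
\end{theorem}

\begin{proof}
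We may assume that $\ep<1$. Choose $\alpha\in(0,\frac12)$ with $(1-2\alpha)^{-1/2}\leq1+\ep$ and $\delta_n>0$ with $C_0\sum_{n\in\N}\delta_n\leq\alpha$. Let $M_n$ be given by Lemma \ref{lem.insert} for $\delta_n$. We choose $\rho_n\to\infty$ so fast that the annuli $A_n$ are disjoint and $\omega(\rho_n)\geq C_{\delta_n}$. We define $V$ and $g$ by \eqref{eq.local} on each $A_n$, set $V(z):=\frac{|z|^2}2$ and $g(z):=1$ elsewhere, and let $b$ be given by \eqref{eq.drift}. The bounds for $b$ and $Db$ follow from Lemma \ref{lem.insert} a) and $|Db_0|=\sqrt2$.

Let $k_n:=|Db-Db_0|\eins_{D_n}$ and $k:=\sum_{n\in\N}k_n=|Db-Db_0|$. Since $v\cdot(Db_0)v=-|v|^2$ for all $v\in\R^2$,
\[
|J_t^z|\leq\exp\bigg(-t+\int_0^tk(Z_s^z)\,\d s\bigg).
\]
Khasminskii's lemma \cite{Kh} states that, for measurable $h\geq0$,
\[
\gamma:=\sup_z\E\bigg[\int_0^1h(Z_s^z)\,\d s\bigg]<1\quad\text{implies}\quad\sup_z\E\bigg[\exp\bigg(\int_0^1h(Z_s^z)\,\d s\bigg)\bigg]\leq\frac1{1-\gamma}.
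\]
With $h=2k$ and Lemma \ref{lem.insert} b), we obtain $m_2(t)\leq(1+\ep)e^{-t}$ for $t\leq1$. By Remark \ref{rem.basic} c), this gives the bound for $\kappa_2$. For $p\in(2,\infty)$, choose $N$ with $pC_0\sum_{n>N}\delta_n\leq\frac12$. Since $\sum_{n\leq N}k_n$ is bounded, the choice $h=p\sum_{n>N}k_n$ shows that $\sup_{t\leq1}m_p(t)<\infty$. Now, (i) follows from Proposition \ref{prop.largetime}.

Since $V(z)\geq\frac{|z|^2}4$ on $\R^2$ and $V(z)=\frac{|z|^2}2$ on the unit disc, we have $\mathcal Z\in[1,\infty)$. We check that $\mu:=\mathcal Z^{-1}e^{-V}\,\d z$ is invariant. Let $f\in\Cc^\infty(\R^2)$ and $\chi_R:=\chi(\cdot/R)$, where $\chi\in\Cc^\infty(\R^2)$ equals $1$ on the unit disc. Applying \eqref{eq.invariant} to $\chi_RP_sf$, we find that
\[
\int\chi_R(P_tf-f)\,\d\mu=-\int_0^t\int\big((P_sf)L\chi_R+2\nabla\chi_R\cdot\nabla P_sf\big)\,\d\mu\,\d s.
\]
The integrand on the right-hand side is bounded uniformly in $s$ and $R\geq1$, and vanishes for $|z|<R$. Letting $R\to\infty$ yields $\mu(P_tf)=\mu(f)$. The invariant probability measure is unique, since $P_tf(z)-P_tf(z')\to0$ as $t\to\infty$ for all $z,z'$ by (i). Finally, Lemma \ref{lem.insert} c) shows that a logarithmic Sobolev constant of $\mu$ would be at least $\frac1{2\delta_n^2}$ for all $n\in\N$, which is impossible.
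\end{proof}

\section{Extensions and remarks}\label{sec.remarks}

\subsection{Heat semigroups on Riemannian manifolds}\label{sec.manifold}
The drift in Theorem \ref{thm.main} can be produced by the geometry alone, at the cost of one further dimension. For a Riemannian manifold $\Mc$, we denote by $\Con_{\rm b}^1(\Mc)$ the space of bounded $\Con^1$-functions with bounded gradient.

\begin{theorem}\label{thm.manifold}
Let $I\subset[1,\infty)$ be an interval with $1\in I$. Then, there exists a complete Riemannian manifold $\Mc$ of dimension three, whose heat semigroup $P^\Mc_t=e^{t\Delta}$ has the following properties, where $\frac1p+\frac1q=1$:
\begin{enumerate}
\item[(i)] For $p\in I$, there exist $C,\la>0$ such that $|\nabla P_t^\Mc f|\leq Ce^{-\la t}(P_t^\Mc|\nabla f|^q)^{1/q}$ for all $t\geq0$ and $f\in\Con_{\rm b}^1(\Mc)$.
\item[(ii)] For $p\in[1,\infty]\setminus I$ and $t>0$, there is no constant $K$ such that $|\nabla P_t^\Mc f|\leq K(P_t^\Mc|\nabla f|^q)^{1/q}$ for all $f\in\Con_{\rm b}^1(\Mc)$.
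\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be the potential constructed in the proof of Theorem \ref{thm.main}, and $w:=\eta e^{-V}$. By \eqref{eq.growth}, the function $(1+|z|)^2w(z)$ is bounded, and we can fix $\eta>0$ such that $w(z)^{-2}\geq16(2+|z|)$ for all $z\in\R^2$. We endow $\Mc:=\R^2\times(\R/2\pi\Z)$ with the metric $|\d z|^2+w(z)^2\d\theta^2$. It is complete, since the projection onto $\R^2$ is proper and $1$-Lipschitz. The Laplace-Beltrami operator is $\Delta_z-\nabla V\cdot\nabla_z+w^{-2}\partial_\theta^2$. Denoting by $h_a$ the heat kernel of $\partial_\theta^2$ on the circle, we thus have $P_t^\Mc f(z,\theta)=\E[F(Z_t^z,A_t,\theta)]$, where
\[
A_t:=\int_0^tw(Z_s^z)^{-2}\,\d s\quad\text{and}\quad F(z,a,\theta):=\int_0^{2\pi}f(z,\theta+\vartheta)h_a(\vartheta)\,\d\vartheta.
\]
For functions that do not depend on $\theta$, we recover the Langevin semigroup of $V$. Hence, (ii) follows from \eqref{eq.lower}.

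Let $p\in I$, and let $N(z,a,\theta)$ be the norm of $|\nabla f|(z,\theta+\cdot)$ in $L^q(h_a\,\d\vartheta)$. Then,
\begin{equation}\label{eq.circle}
|\nabla_zF|\leq N,\quad|\partial_\theta F|\leq Ce^{-a/2}wN,\quad\text{and}\quad|\partial_aF|\leq Ca^{-1/2}e^{-a/2}wN.
\end{equation}
Indeed, $|\partial_\theta f|\leq w|\nabla f|$ and $\partial_aF=-\int(\partial_\theta f)h_a'\,\d\vartheta$. For $a\leq1$, the norm of $h_a'/h_a$ in $L^p(h_a\,\d\vartheta)$ is at most $Ca^{-1/2}$ by Jensen's inequality, since $h_a$ is a periodised Gaussian density. For $a\geq1$, we use that $\partial_\theta f$ has mean zero on the circle, that $h_a$ is bounded away from $0$, and that $|h_a-\frac1{2\pi}|+|h_a'|\leq Ce^{-a}$. Differentiating under the expectation, which the moment bounds below justify, and using \eqref{eq.circle} and H\"older's inequality, we obtain
\begin{equation}\label{eq.manifold}
|\nabla P_t^\Mc f|(z,\theta)\leq\big(m_p(t)+C\|\Xi_t\|_p\big)\big(P_t^\Mc|\nabla f|^q(z,\theta)\big)^{1/q},
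\end{equation}
where
\[
\Xi_t:=w(Z_t^z)e^{-A_t/2}\bigg(\frac1{w(z)}+\frac{|\nabla_zA_t|}{\sqrt{A_t}}\bigg).
\]

We claim that $\|\Xi_t\|_r\leq C_re^{-t}$ for all $r\in[1,\infty)$, uniformly in $z$. By \eqref{eq.growth} and the choice of $\eta$, we have $A_t\geq32t$ and $|J_s^z|\leq e^{A_s/8}$. Since $|\nabla V(z)|\leq2(1+|z|)$, Gronwall's lemma gives
\[
G_t:=\sup_{s\leq t}|\nabla V(Z_s^z)|\leq2e^{2t}\big(1+|z|+\sqrt2B_t^*\big)\leq\frac{Ce^{2t}(1+B_t^*)}{w(z)}.
\]
As $|\nabla_zA_t|\leq2A_tG_te^{A_t/8}$, it follows that
\[
\Xi_t\leq Ce^{-2t}(1+B_t^*)\Theta_t\quad\text{with}\quad\Theta_t:=\frac{w(Z_t^z)}{w(z)}e^{-A_t/8}.
\]
Let $\tau$ be the exit time of $Z^z$ from the disc with centre $z$ and radius $\rho:=(1+|z|)^{-1}$. On this disc, $|\nabla V|\leq4/\rho$, so that $w/w(z)\in[e^{-4},e^4]$. Hence, $\Theta_t\leq e^4$ on $\{t\leq\tau\}$. On $\{t>\tau\}$, we have $A_t\geq e^{-8}\tau w(z)^{-2}$. Since $w$ is bounded and $e^{-a}\leq1/a$, this gives $\Theta_t\leq Cw(z)/\tau\leq C\rho^2/\tau$. For $s\leq\frac18$, the bound for the drift and Brownian scaling imply that $\P(\tau\leq\rho^2s)\leq\P(\sqrt2B_s^*\geq\frac12)$. Thus, all moments of $\rho^2/\tau$ are bounded uniformly in $z$, and the claim follows.

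In the proof of Theorem \ref{thm.main}, we have seen that $m_p$ decays exponentially if $I$ is bounded. In this case, (i) follows from \eqref{eq.manifold}. If $I=[1,\infty)$, then $m_2$ decays exponentially and $m_p$ is locally bounded. The proof of Proposition \ref{prop.largetime} only uses It\^o's formula and the two resulting gradient estimates, and all functions appearing in it belong to $\Con_{\rm b}^1(\Mc)$ if $f$ does. It therefore applies to $P^\Mc$ and yields (i).
\end{proof}

\subsection{On the role of reversibility}\label{sec.reversible}
The drift in Theorem \ref{thm.lsi} cannot be a gradient. The reason is that, for a Langevin semigroup, the Fisher information is the squared $\Wc_2$-speed of the flow of laws, cf.\ Otto and Villani \cite{OV}, and a contraction slows this flow down. We include the short argument for comparison, without any claim of novelty.

\begin{proposition}
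Let $b=-\nabla V$, where $\mu:=e^{-V}\,\d z$ is a probability measure, and let $P$ be $2$-contractive. Then,
\[
\Ent_\mu(f^2)\leq4\bigg(\int_0^\infty\kappa_2(t)^2\,\d t\bigg)\int|\nabla f|^2\,\d\mu\quad\text{for all }f\in\Cc^\infty(\R^d).
\]
\end{proposition}

\begin{proof}
Let $h:=f^2+\ep$ with $\ep>0$, $\mathcal I(h):=\int|\nabla h|^2h^{-1}\,\d\mu$, and $v:=\log P_th\in\Lipb$. Since $P_t$ is symmetric for both the Dirichlet form and the scalar product of $L^2(\mu)$, the Cauchy-Schwarz inequality and Remark \ref{rem.basic} a) give
\begin{align*}
\mathcal I(P_th)=\int\nabla h\cdot\nabla P_tv\,\d\mu&\leq\kappa_2(t)\,\mathcal I(h)^{1/2}\bigg(\int hP_t|\nabla v|^2\,\d\mu\bigg)^{1/2}\\
&=\kappa_2(t)\,\mathcal I(h)^{1/2}\mathcal I(P_th)^{1/2}.
\end{align*}
Hence, $\mathcal I(P_th)\leq4\kappa_2(t)^2\int|\nabla f|^2\,\d\mu$. We insert this into de Bruijn's identity $\Ent_\mu(h)=\int_0^\infty\mathcal I(P_th)\,\d t$, cf.\ \cite[Section 5.2]{BGL}, and let $\ep\downarrow0$.
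\end{proof}

In particular, if $2\in I$, the invariant measure in Theorem \ref{thm.main} satisfies a logarithmic Sobolev inequality with a constant arbitrarily close to the Gaussian one, although the $L^1$-gradient estimate fails at every positive time.

\subsection{On the scope of the examples}
Both planar constructions use two space dimensions and a drift whose derivative is unbounded, if only arbitrarily slowly. We make no claim about autonomous diffusions on the line, or about drifts that satisfy a one-sided Lipschitz condition, as those in \cite{Lu,M23,M26} do.

\begin{thebibliography}{99}

\bibitem{Bakry} D.~Bakry. Transformations de Riesz pour les semi-groupes sym\'etriques. II. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math.\ 1123, pages 145--174. Springer, 1985.

\bibitem{BBBC} D.~Bakry, F.~Baudoin, M.~Bonnefont, and D.~Chafa\"i. On gradient bounds for the heat kernel on the Heisenberg group. \emph{J. Funct. Anal.}, 255:1905--1938, 2008.

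\bibitem{BE} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math.\ 1123, pages 177--206. Springer, 1985.

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BG} M.~Braun and B.~G\"uneysu. Heat flow regularity, Bismut-Elworthy-Li's derivative formula, and pathwise couplings on Riemannian manifolds with Kato bounded Ricci curvature. arXiv:2001.10297.

\bibitem{CFG} P.~Cattiaux, M.~Fathi, and A.~Guillin. Self-improvement of the Bakry-\'Emery criterion for Poincar\'e inequalities and Wasserstein contraction using variable curvature bounds. \emph{J. Math. Pures Appl.}, 166:1--29, 2022.

\bibitem{CJKS} T.~Coulhon, R.~Jiang, P.~Koskela, and A.~Sikora. Gradient estimates for heat kernels and harmonic functions. \emph{J. Funct. Anal.}, 278:108398, 2020.

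\bibitem{DM} B.~K. Driver and T.~Melcher. Hypoelliptic heat kernel inequalities on the Heisenberg group. \emph{J. Funct. Anal.}, 221:340--365, 2005.

\bibitem{Eberle} A.~Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields}, 166:851--886, 2016.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, third edition, 2012.

\bibitem{KP} J.-P. Kahane and J.~Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.}, 22:131--145, 1976.

\bibitem{Kh} R.~Z. Khasminskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.}, 4:309--318, 1959.

\bibitem{Kuwada} K.~Kuwada. Duality on gradient estimates and Wasserstein controls. \emph{J. Funct. Anal.}, 258:3758--3774, 2010.

\bibitem{Li} H.-Q. Li. Estimation optimale du gradient du semi-groupe de la chaleur sur le groupe de Heisenberg. \emph{J. Funct. Anal.}, 236:369--394, 2006.

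\bibitem{Lu} Y.~Lu. Uniform functional inequalities, Wasserstein and entropic contraction for Langevin diffusion without global dissipativity. arXiv:2612.47142.

\bibitem{Melcher} T.~Melcher. Hypoelliptic heat kernel inequalities on Lie groups. \emph{Stochastic Process. Appl.}, 118:368--388, 2008.

\bibitem{M20} P.~Monmarch\'e. Almost sure contraction for diffusions on $\R^d$. Application to generalised Langevin diffusions. arXiv:2009.10828.

\bibitem{M23} P.~Monmarch\'e. Wasserstein contraction and Poincar\'e inequalities for elliptic diffusions with high diffusivity. \emph{Ann. H. Lebesgue}, 6:941--973, 2023.

\bibitem{M26} P.~Monmarch\'e. Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity. arXiv:2603.00773.

\bibitem{MW} P.~Monmarch\'e and S.~Wang. Logarithmic Sobolev inequalities for non-equilibrium steady states. arXiv:2309.07858.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 173:361--400, 2000.

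\bibitem{vRS} M.-K. von Renesse and K.-T. Sturm. Transport inequalities, gradient estimates, entropy, and Ricci curvature. \emph{Comm. Pure Appl. Math.}, 58:923--940, 2005.

\bibitem{Savare} G.~Savar\'e. Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in ${\rm RCD}(K,\infty)$ metric measure spaces. \emph{Discrete Contin. Dyn. Syst.}, 34:1641--1661, 2014.

\bibitem{Stefani} G.~Stefani. Generalized Bakry-\'Emery curvature condition and equivalent entropic inequalities in groups. arXiv:2008.13731.

\bibitem{Wang} F.-Y. Wang. Exponential contraction in Wasserstein distances for diffusion semigroups with negative curvature. \emph{Potential Anal.}, 53:1123--1144, 2020.

\end{thebibliography}

\end{document}
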